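\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{{\rm P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}

\begin{document}

\title{Variation of multiplicity algebras in genus two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hitchin showed in \cite{Hit} that the multiplicity algebra of a very stable rank 2 bundle with trivial determinant varies with the bundle, on any curve of genus 2 and in a two-dimensional family on a generic curve of genus 3. We give a short proof, based on recovering the bundle from the restriction of its family of quadrics to the bicanonical curve. In genus 2 this realizes every nonsingular cubic through the six branch points as a discriminant. In genus 3 it applies to every nonhyperelliptic curve, and shows that the passage from bundle to algebra is generically finite-to-one.
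\end{abstract}

\section{Introduction}

A rank 2 bundle $E$ on a curve $C$ gives a quadratic map $\Phi\mapsto\tr\Phi^2$ from trace-free Higgs fields to quadratic differentials. The components of this map are the relations of a commutative algebra $A_E$, which is finite-dimensional when $E$ is very stable. It is an instance of the {\it multiplicity algebra} of Hausel \cite{Hau}, which grew out of \cite{HH}. For very stable bundles of odd degree in genus 2 it is always the same algebra \cite{Spin}. The main result of Hitchin's paper \cite{Hit} is that for trivial determinant it has continuous parameters.

That result has two parts. In genus 2 the relations form a net of conics, whose discriminant is a plane cubic through six fixed points, or equivalently a plane section of a nodal cubic surface. A generic such cubic occurs, and so the algebra varies \cite[Propositions 2, 3 and Corollary 4]{Hit}. In genus 3 one fixes a line bundle $U$ of order 2 and takes the two-dimensional family of bundles with $E\cong E\otimes U$. For a generic curve, the generic member is very stable and the algebra varies in the family \cite[Proposition 5]{Hit}.

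The only earlier proofs known to us are those of \cite{Hit}. The first uses van Geemen and Previato's description of the quadratic map by $2\Theta$-divisors \cite{vGP}, the identification of a Prym variety with the Jacobian of $C$, and a theorem of Beauville on plane sections. The second uses Pauly's work on the Coble quartic \cite{P} and the formulas of \cite{Spin} to write down the six relations, and then examines the singularities of a quartic symmetroid.

Here we need none of these. The starting point is that a point $p\in C$ picks out one quadric of the family, which is a cone over the conic $\PP(E_p)$ whenever the Higgs fields generate the fibre at $p$. In Section \ref{two} we use this to construct a bundle in genus 2 directly from a net of conics, by a modification at the six Weierstrass points. The construction is a case of the correspondence between orthogonal bundles on a hyperelliptic curve and degenerate orthogonal bundles on the line, due to Bhosle \cite{Bh} (see also Ramanan \cite{Ram}). Hitchin has applied that correspondence to intersections of two quadrics in \cite{Quad}.

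In genus 3 the quadrics along the bicanonical curve have rank at most 3, as is noted in \cite{Hit}. We show in Section \ref{three} that for a generic bundle in the family this curve is a whole {\it component} of the locus of such quadrics. The algebra then determines the bundle up to finitely many choices. The verification takes place at a limit where the quadratic map becomes a sum of three squares. The conclusion is stronger than that of \cite{Hit}: on every nonhyperelliptic curve of genus 3 the algebra depends on both parameters of the family, and on all six parameters of the moduli space. The method does not produce the explicit genus 3 relations found in \cite{Hit}.

\section{The quadratic map}\label{quadmap}

Let $C$ be a smooth complex projective curve of genus $g>1$ with canonical bundle $K$. We write $\NN$ for the moduli space of {\it stable} rank 2 bundles with trivial determinant, a smooth irreducible variety of dimension $3g-3$. For any rank 2 bundle $E$ put
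$$V=H^0(C,\End_0E\otimes K),\qquad W=H^0(C,K^2),\qquad h(\Phi)=\tfrac12\tr\Phi^2 .$$
Each $\alpha\in W^*$ gives a quadratic form $Q_\alpha=\alpha\circ h$ on $V$, and $A_E$ is the quotient of the ring of polynomials on $V$ by the ideal these forms generate. The {\it discriminant} is the locus $\det Q_\alpha=0$ in $\PP(W^*)$.

The bundle is {\it very stable} \cite{Lau} if $h(\Phi)=0$ implies $\Phi=0$. It is then stable. Indeed, if $N\subset E$ is a line subbundle with $\deg N\ge\deg E/N$, Riemann--Roch gives a non-zero map $E/N\to N\otimes K$, and hence a nilpotent Higgs field. Over $\NN$ the spaces $V$ form the cotangent bundle and $h$ is algebraic, so very stability is a Zariski open condition.

If $E$ is very stable then $\dim V=\dim W=3g-3$. Since fewer than $3g-3$ quadrics in $\PP(V)$ always meet, the map $\alpha\mapsto Q_\alpha$ is injective. Moreover $A_E$ is local, and if $\mathfrak m$ is its maximal ideal then
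\begin{equation}\label{intr}
V^*=\mathfrak m/\mathfrak m^2,\qquad W^*\cong\ker\bigl(S^2(\mathfrak m/\mathfrak m^2)\to\mathfrak m^2/\mathfrak m^3\bigr).
\end{equation}
So the abstract algebra determines the family of quadrics, and in particular the discriminant up to projective equivalence.

Evaluation at points of $C$ defines the bicanonical map $C\to\PP(W^*)$. The quadric $Q_p$ corresponding to $p\in C$ is the pull-back of the nondegenerate form $\frac12\tr\phi^2$ by the evaluation map
\begin{equation}\label{ev}
V\to(\End_0E\otimes K)_p .
\end{equation}
It therefore has rank at most 3, with equality when (\ref{ev}) is onto. The isotropic lines in $\End_0E_p$ are the lines $\Hom(E_p/N,N)$ for $N\in\PP(E_p)$, so the bundle of conics defined by the trace form is $\PP(E)$.

Conversely, a rank 3 bundle on $C$ with trivial determinant and a nondegenerate quadratic form is isomorphic to some $\End_0E$ with its trace form. This is because $SO(3,\C)\cong PGL(2,\C)$ and every projective bundle on a curve comes from a vector bundle (see \cite{Mum1}).

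\section{Genus two curves}\label{two}

\subsection{From a net of conics to a bundle}

Let $C$ be the curve $y^2=f(x)=(x-x_1)\cdots(x-x_6)$, with projection $\pi:C\to\PP^1$ and Weierstrass points $p_1,\dots,p_6$. Then $K\cong\pi^*\OO(1)$ and $\OO(p_1+\dots+p_6)\cong K^3$. With $\omega=dx/y$, the space $W$ has basis $\omega^2,x\omega^2,x^2\omega^2$. In the corresponding coordinates $(\alpha_0,\alpha_1,\alpha_2)$ on $W^*$ the bicanonical image of $C$ is the conic $C_0$ parametrized by $(1,x,x^2)$, and we regard the $x_i$ as points of $C_0$.

\begin{prp}\label{net}
Let $B_0,B_1,B_2$ be symmetric $3\times3$ matrices whose conics have no common point. Put $B(x)=B_0+xB_1+x^2B_2$, and suppose that $\det B(x)$ is a non-zero multiple of $f(x)$. Then there is a very stable bundle $E\in\NN$, and a basis of $V$, such that $Q_\alpha$ has matrix $\alpha_0B_0+\alpha_1B_1+\alpha_2B_2$.
\end{prp}

\begin{proof}
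The matrix $B(x)$ is an $\OO(2)$-valued quadratic form on the trivial bundle $\OO^3$ over $\PP^1$. Its determinant vanishes only at the $x_i$, and there to first order. So near $x_i$ there is a holomorphic frame $e_1,e_2,e_3$ in which the form is
\begin{equation}\label{local}
c_1^2+c_2^2+(x-x_i)c_3^2 .
\end{equation}
Pull back to $C$, where $x-x_i=z^2$ for a local coordinate $z$. Let $F\supset\OO_C^3$ be the bundle which has frame $e_1,e_2,e_3/z$ near each $p_i$ and equals $\OO_C^3$ elsewhere. By (\ref{local}) the form extends to a nondegenerate $K^2$-valued form on $F$. Also $\det F\cong\OO(p_1+\dots+p_6)\cong K^3$. Hence $F\cong\End_0E\otimes K$, with its trace form, for some rank 2 bundle $E$.

A section $v$ of $F$ is a meromorphic function $C\to\C^3$ whose only poles are at most simple ones at the $p_i$. Its inner products with the constant sections lie in $W$, which means that the entries of $B(x)v$ are polynomials in $x$. Then $v$ is a rational function of $x$, so a pole at $p_i$ would have even order. It follows that $v$ is constant. Thus $V=\C^3$ and
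$$h(v)=\bigl(v^TB(x)v\bigr)\,\omega^2 .$$
This is the required net, and $E$ is very stable because the net has no base point.

It remains to see that $\deg E$ is even, for then we can tensor $E$ by a line bundle to make its determinant trivial. By Tsen's theorem a conic over $\C(x)$ has a rational point, so there is an isotropic line subbundle $\OO(d)\subset\OO^3$ on $\PP^1$. Let $\sum c_je_j$ generate it near $x_i$. If $c_1$ and $c_2$ both vanished at $x_i$ then, since (\ref{local}) is identically zero, so would $c_3$. Hence one of them is non-zero, and $\pi^*\OO(d)=K^d$ is a subbundle of $F$ even at the $p_i$. The isotropic subbundle $K^{d-1}\subset\End_0E$ is $\Hom(E/N,N)$ for some line subbundle $N\subset E$, and so $\deg E=2\deg N-2(d-1)$.
\end{proof}

\subsection{The discriminant}

Let $\Lambda$ be the linear system of cubics through $x_1,\dots,x_6$. Its members are the plane sections of the cubic surface in \cite{Hit}. It contains $C_0\cup\ell$ for every line $\ell$, and also the union of the chords $x_1x_2$, $x_3x_4$, $x_5x_6$. So its only base points are the $x_i$, and a general $C_0\cup\ell$ is nonsingular at those points. By Bertini's theorem the generic member of $\Lambda$ is nonsingular.

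\begin{thm}\label{main2}
Let $C$ be any curve of genus 2. Every nonsingular cubic in $\Lambda$ is the discriminant of a very stable bundle $E\in\NN$. Conversely, the discriminant of every $E\in\NN$ contains $x_1,\dots,x_6$.
\end{thm}

\begin{proof}
As in \cite{Hit}, we begin by writing the cubic as a symmetric determinant. In suitable linear coordinates a nonsingular cubic has the Hesse form $w_0^3+w_1^3+w_2^3=mw_0w_1w_2$ with $m^3\ne27$ \cite[Chapter 3]{Dol}. Choose $a$ with $a^3+2=ma$. Then $a\neq 0$ and
$$\det\begin{pmatrix}aw_0&w_2&w_1\\ w_2&aw_1&w_0\\ w_1&w_0&aw_2\end{pmatrix}=-a\,(w_0^3+w_1^3+w_2^3-mw_0w_1w_2).$$
This matrix defines the net spanned by
\begin{equation}\label{hesse}
a\xi_0^2+2\xi_1\xi_2,\qquad a\xi_1^2+2\xi_2\xi_0,\qquad a\xi_2^2+2\xi_0\xi_1 .
\end{equation}
At a base point no $\xi_i$ could vanish, and multiplying the equations $a\xi_i^2=-2\xi_j\xi_k$ would give $a^3=-8$, whence $m^3=27$. So there is no base point. Now write the matrix as $\sum\alpha_jB_j$. The polynomial $\det B(x)$ has degree at most 6 and vanishes at the $x_i$, and it is non-zero because the cubic does not contain $C_0$. Proposition \ref{net} provides the bundle.

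For the converse, the discriminant defines a rational map from $\NN$ to the projective space of cubics. The closure of its image is irreducible of dimension at most 3, and we have just seen that it contains $\Lambda$. Since $\dim\Lambda\ge9-6=3$, it equals $\Lambda$.
\end{proof}

\begin{corollary}
On any curve of genus 2, the $j$-invariant of the discriminant is a non-constant rational function on $\NN$. Hence the isomorphism class of the multiplicity algebra of a very stable bundle of even degree varies continuously with the bundle.
\end{corollary}

\begin{proof}
Up to a constant factor $j=I^3/\Delta$, where $I$ and $\Delta$ are the classical invariants of a ternary cubic of degrees 4 and 12. On a singular cubic with only nodes, $\Delta=0$ and $I\ne0$ \cite[Chapter 10]{Inv}. So $j\to\infty$ as nonsingular members of $\Lambda$ approach $C_0\cup\ell$ with $\ell$ transverse to $C_0$. These members are discriminants of very stable bundles by Theorem \ref{main2}, and $j$ is an invariant of the algebra by (\ref{intr}).
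\end{proof}

\begin{remark}
The proof of the theorem also gives a presentation of the algebra. Its relations are (\ref{hesse}), with $a$ determined up to three choices by a Hesse form of the discriminant.
\end{remark}

\section{Genus three curves}\label{three}

\subsection{Quadrics of rank three}

Now let $C$ be any nonhyperelliptic curve of genus 3. The bicanonical map is an embedding, and we identify $C$ with its image in $\PP(W^*)=\PP^5$. For $E\in\NN$ let $Z_E\subset\PP(W^*)$ be the set of $\alpha$ for which $Q_\alpha$ has rank at most 3. By Section \ref{quadmap} it contains $C$.

In fact the rank is exactly 3 along $C$, by the following argument, which can be found in Nollau \cite[proof of Theorem A]{Nol}. If (\ref{ev}) were not onto, Serre duality would give a non-zero trace-free map $\rho:E\to E(p)$. Its determinant lies in $H^0(C,\OO(2p))=\C$, so $\rho$ has a constant eigenvalue $\mu$. The image of $\rho-\mu$ is then a line bundle which is both a quotient of $E$ and a subsheaf of $E(p)$. By stability its degree lies strictly between 0 and 1, which is impossible.

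We shall use the semicontinuity of fibre dimension: for a morphism $\varphi$ of varieties, or a holomorphic map of complex spaces, the function $z\mapsto\dim_z\varphi^{-1}(\varphi(z))$ is upper semicontinuous, in the Zariski or the classical topology respectively (\cite[13.1.3]{EGA}, \cite[Chapter 3]{Fis}). The curve $C$ is an irreducible component of $Z_E$ exactly when $\dim_pZ_E=1$ for some $p\in C$, so this condition is Zariski open in $\NN$. Thus
$$\NN_0=\{E\in\NN: E\text{ is very stable and }C\text{ is a component of }Z_E\}$$
is Zariski open.

\begin{prp}\label{finite}
A given algebra is isomorphic to $A_E$ for only finitely many $E\in\NN_0$.
\end{prp}

\begin{proof}
By (\ref{intr}), a multiplicity algebra $A$ determines a vector space $V_A$ and a linear system of quadrics in $\PP(V_A)$. Let $Z$ be the reduced locus of quadrics of rank at most 3 in this system. Over the part where the rank is 3 there is a bundle of conics $\mathcal Q$, whose fibre at $Q$ is the conic $Q=0$ in $\PP(V_A/\ker Q)$.

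For $E\in\NN_0$, an isomorphism $A_E\cong A$ gives an isomorphism $\iota$ from $C$ onto a component of $Z$. Since (\ref{ev}) is onto at every point, $\iota^*\mathcal Q\cong\PP(E)$. There are only finitely many possible maps $\iota$, because $Z$ has finitely many components and $C$ has finitely many automorphisms. Finally, $\PP(E)$ determines $E$ up to tensoring by one of the 64 line bundles with trivial square.
\end{proof}

So it is enough to show that a generic bundle with $E\cong E\otimes U$ lies in $\NN_0$.

\subsection{The vector bundles}

We recall the standard description of these bundles (\cite{NR}, \cite{Mum2}), which is also the one used in \cite{Hit}. A line bundle $U$ of order 2 defines an unramified double cover $\pi:\tilde C\to C$ of genus 5, with involution $\sigma$ and canonical bundle $\tilde K$. The holomorphic 1-forms on $\tilde C$ split into even and odd parts $H^0(C,K)$ and $H^0(C,KU)$, of dimensions 3 and 2. The Prym variety
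$$P=\{L\otimes\sigma^*L^*:L\in\Pic^0(\tilde C)\}$$
is an abelian surface, and each fibre of the norm map $\Pic^0(\tilde C)\to\Pic^0(C)$ consists of two translates of $P$.

If $E$ is stable, an isomorphism $E\cong E\otimes U$ can be scaled to have square 1. It then makes $E$ a module over $\OO\oplus U=\pi_*\OO$, so that $E=\pi_*L$ for a line bundle $L$. Since $\det\pi_*L=\Nm(L)\otimes U$, our family is parametrized by $L\in\Nm^{-1}(U)$. The parametrization is at most two-to-one, because $\pi^*E=L\oplus\sigma^*L$.

Put $M=L\otimes\sigma^*L^*$. As $L\otimes\sigma^*L=\pi^*U$ is trivial we have $M\cong L^2$, so $L\mapsto M$ is a finite map from each component of $\Nm^{-1}(U)$ onto $P$. If $M$ is non-trivial then $\pi_*L$ is stable: a line subbundle $N$ of degree $\ge0$ would give a non-zero map $\pi^*N\to L$, forcing $L\cong\pi^*N\cong\sigma^*L$.

A Higgs field on $E$ is a $\sigma$-invariant Higgs field on $L\oplus\sigma^*L$. Thus
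\begin{equation}\label{higgs}
\Phi=\begin{pmatrix}u&e\\ \sigma^*e&-u\end{pmatrix},\qquad h(\Phi)=u^2+e\,\sigma^*e ,
\end{equation}
where $u\in H^0(C,KU)$ and $e\in H^0(\tilde C,M\tilde K)$.

Very stability now follows from a dimension count. Zelaci \cite[Section 4]{Zel} obtains very stable direct images by a similar count, using line subbundles.

\begin{prp}\label{vs}
If $M$ lies outside a closed subset of $P$ of dimension at most one, then $E=\pi_*L$ is very stable.
\end{prp}

\begin{proof}
Suppose $\Phi\ne0$ and $h(\Phi)=0$. By (\ref{higgs}) both $u$ and $e$ are non-zero, and the divisor $D$ of $e$ satisfies $D+\sigma D=2\dv u$. The divisor of $u$ moves in a pencil, and for each one there are finitely many such effective $D$. So $M\cong\OO(D)\otimes\tilde K^*$ depends on at most one parameter.
\end{proof}

\subsection{A limiting case}

To control $Z_E$ we let $M$ tend to the trivial bundle. Let $\beta$ be the complex conjugate of a non-zero odd holomorphic 1-form on $\tilde C$. For $t\in\C$ let $M_t$ be the trivial $C^\infty$ line bundle with holomorphic structure $\bar\partial+t\beta$. Then $\sigma^*M_t=M_t^*$, and $M_t=M_{t/2}\otimes\sigma^*M_{t/2}^*$ lies in $P$. A holomorphic section of $M_t\tilde K$ is a $(1,0)$-form $e$ with
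\begin{equation}\label{dbar}
\bar\partial e+t\beta\wedge e=0 .
\end{equation}
After rescaling $e$ by a constant, the term $e\,\sigma^*e$ in (\ref{higgs}) is just the product of the two $(1,0)$-forms, since any two trivializations of $M_t\otimes\sigma^*M_t$ are proportional.

For small $t\ne0$ the bundle $M_t$ is non-trivial, so $H^1(\tilde C,M_t\tilde K)=0$ and (\ref{dbar}) has a 4-dimensional space of solutions. The direct image of the family $M_t\tilde K$ on the $t$-line is coherent and torsion-free, hence free of rank 4 near $t=0$. Let $e_1(t),\dots,e_4(t)$ be a basis. The forms $e_i(0)$ are linearly independent, for otherwise a non-trivial constant combination of the basis elements would be divisible by $t$. Using this basis, (\ref{higgs}) becomes a holomorphic family of quadratic maps
$$h_t:H^0(C,KU)\oplus\C^4\to W$$
which is defined at $t=0$ as well.

We can identify $h_0$. Integrating (\ref{dbar}) and using Stokes' theorem gives $\int\beta\wedge e_i(t)=0$ for $t\neq0$, and by continuity for $t=0$. On the 5-dimensional space of holomorphic 1-forms, the functional $e\mapsto\int\beta\wedge e$ is non-zero on $\bar\beta$ and vanishes on the even forms. The $e_i(0)$ therefore span its kernel, which is $H^0(C,K)\oplus\C s$ for some odd form $s\ne0$. Writing $e=v+\lambda s$ with $v$ even, we have $\sigma^*e=v-\lambda s$, and so
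\begin{equation}\label{limit}
h_0(u,v,\lambda)=u^2+v^2-\lambda^2s^2
\end{equation}
on $H^0(C,KU)\oplus H^0(C,K)\oplus\C$.

\begin{prp}\label{comp}
If $M=M_t$ with $t\ne0$ sufficiently small, then $C$ is an irreducible component of $Z_E$.
\end{prp}

\begin{proof}
Let $Z_t\subset\PP(W^*)$ be the locus where $\alpha\circ h_t$ has rank at most 3, and choose $p\in C$ with $s(p)\ne0$. Every $Z_t$ contains $C$, so by semicontinuity it suffices to show that $Z_0$ is contained in a curve near $p$.

By (\ref{limit}), $\alpha\circ h_0$ is the orthogonal sum of the three forms $\alpha(u^2)$, $\alpha(v^2)$ and $-\lambda^2\alpha(s^2)$. Each is non-zero when $\alpha=p$, and so also for nearby $\alpha$. If such an $\alpha$ lies in $Z_0$, all three forms must have rank one.

The canonical embedding makes $C$ a plane quartic, and identifies $H^0(C,K)$ and $W$ with the linear and the quadratic forms on $\PP^2$. So $\alpha(v^2)$ has rank one precisely when $\alpha$ is evaluation at a point $r\in\PP^2$. Extend $s$ to a basis $s,s'$ of $H^0(C,KU)$, and let $G_1,G_2,G_3$ be the quadratic forms on $\PP^2$ corresponding to $s^2,ss',s'^2\in W$. The degeneracy of $\alpha(u^2)$ then says that
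\begin{equation}\label{quartic}
G_1(r)G_3(r)-G_2(r)^2=0 .
\end{equation}

This equation does not hold identically. For $G_1$ is not the square of a linear form, since otherwise the odd form $s$ would also be even. So $G_1$ is squarefree. If $G_1G_3=G_2^2$, then $G_1$ would divide $G_2$, and $s'$ would be a multiple of $s$. Hence (\ref{quartic}) defines a plane curve, and near $p$ the set $Z_0$ lies in its image under the Veronese embedding.
\end{proof}

Equation (\ref{quartic}) is the classical equation of the quartic $C$ associated to $U$, which also appears in \cite{vGP} and \cite{Hit}. We can now collect the results.

\begin{thm}\label{main3}
Let $C$ be any nonhyperelliptic curve of genus 3 and $U$ a line bundle of order 2. In each component of the two-dimensional family of bundles $E\in\NN$ with $E\cong E\otimes U$, there is a dense Zariski open set of very stable bundles on which each isomorphism class of multiplicity algebra occurs only finitely many times. In particular the isomorphism class varies non-trivially in the family. The same holds for the six-dimensional space $\NN$.
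\end{thm}

\begin{proof}
Each component $T$ of $\Nm^{-1}(U)$ is irreducible and maps onto $P$. On the open subset of $T$ where $M$ is non-trivial, $\pi_*L$ is stable, and the two conditions defining $\NN_0$ are Zariski open. By Propositions \ref{vs} and \ref{comp} each of them holds somewhere. So $\pi_*L\in\NN_0$ for all $L$ in a dense open subset of $T$. In particular $\NN_0$ is non-empty, and hence dense in $\NN$. Now apply Proposition \ref{finite}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bh} U.~N.~Bhosle, Degenerate symplectic and orthogonal bundles on $\PP^1$, {\it Math. Ann.} {\bf 267} (1984), 347--364.

\bibitem{Inv} I.~Dolgachev, {\it Lectures on Invariant Theory}, Cambridge University Press, 2003.

\bibitem{Dol} I.~Dolgachev, {\it Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem{Fis} G.~Fischer, {\it Complex Analytic Geometry}, Lecture Notes in Math. {\bf 538}, Springer, 1976.

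\bibitem{vGP} B.~van Geemen and E.~Previato, On the Hitchin system, {\it Duke Math. J.} {\bf 85} (1996), 659--683.

\bibitem{EGA} A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie, {\it Publ. Math. IH\'ES} {\bf 28} (1966).

\bibitem{Hau} T.~Hausel, Enhanced mirror symmetry for Langlands dual Hitchin systems, arXiv:2112.09455.

\bibitem{HH} T.~Hausel and N.~Hitchin, Very stable Higgs bundles, equivariant multiplicity and mirror symmetry, {\it Invent. Math.} {\bf 228} (2022), 893--989.

\bibitem{Spin} N.~Hitchin, Spinors, twistors and classical geometry, {\it SIGMA} {\bf 17} (2021), 090.

\bibitem{Hit} N.~Hitchin, Multiplicity algebras for rank 2 bundles on curves of small genus, {\it Internat. J. Math.} (2024), doi:10.1142/S0129167X24410118. Statements are numbered as in arXiv:2203.03424.

\bibitem{Quad} N.~Hitchin, Remarks on the intersection of two quadrics, arXiv:2506.23671.

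\bibitem{Lau} G.~Laumon, Un analogue global du c\^one nilpotent, {\it Duke Math. J.} {\bf 57} (1988), 647--671.

\bibitem{Mum1} D.~Mumford, Theta characteristics of an algebraic curve, {\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 4} (1971), 181--192.

\bibitem{Mum2} D.~Mumford, Prym varieties I, in {\it Contributions to Analysis}, Academic Press, 1974, 325--350.

\bibitem{NR} M.~S.~Narasimhan and S.~Ramanan, Generalised Prym varieties as fixed points, {\it J. Indian Math. Soc.} {\bf 39} (1975), 1--19.

\bibitem{Nol} C.~Nollau, The restricted Hitchin map of wobbly vector bundles, arXiv:2607.21457.

\bibitem{P} C.~Pauly, Self-duality of Coble's quartic hypersurface and applications, {\it Michigan Math. J.} {\bf 50} (2002), 551--574.

\bibitem{Ram} S.~Ramanan, Orthogonal and spin bundles over hyperelliptic curves, {\it Proc. Indian Acad. Sci. Math. Sci.} {\bf 90} (1981), 151--166.

\bibitem{Zel} H.~Zelaci, On very stability of principal $G$-bundles, arXiv:1804.04881.

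\end{thebibliography}

\end{document}
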